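\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Wloc}{W_{\mathrm{loc}}}

\title{A short proof of the threshold theorem for connecting orbits\\
of delay equations with unimodal feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedek and Krisztin studied equations $y'(t)=-ay(t)+bf(y(t-1))$ whose
feedback is close to a discontinuous unimodal function, for instance
$f(\xi)=\xi^2/(1+\xi^n)$ with large $n$. They found a threshold for $b$
which decides whether the upper branch of the leading unstable set of the
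smallest positive equilibrium tends to zero or persists. Under a further
condition the branch tends to a stable periodic orbit. We give a short
proof of this theorem and of its counterparts for the limiting equation
and for small periodic orbits. A single scaling argument yields both the
threshold and the behavior of the branches in the monotone region, and a
single comparison yields persistence. The existence of the stable periodic
orbit is proved as well, without the transversality condition assumed
earlier.
\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns the delay differential equations
\begin{equation}\label{Efn}\tag{$E_{f_n}$}
y'(t)=-a_ny(t)+b_nf_n(y(t-1))
\end{equation}
and their limit as $n\to\infty$,
\begin{equation}\label{Eg}\tag{$E_g$}
x'(t)=-cx(t)+dg(x(t-1)),
\end{equation}
in which $g$ increases on $[0,1]$ and vanishes on $(1,\infty)$. The model
case $f_n(\xi)=\xi^2/(1+\xi^n)$ is a variant of the Mackey--Glass feedback
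\cite{MG} that describes a population with an Allee effect \cite{MBP}.

Unstable sets for monotone feedback are described in detail in \cite{KWW}.
Monotone methods also give connecting orbits for some unimodal equations
\cite{RW} and for cooperative systems; a recent example is \cite{GMSTZ}.
The use of the limit \eqref{Eg} is due to Bartha, Krisztin and V\'igh
\cite{BKV} and to Benedek, Krisztin and Szczelina \cite{BKS}, who obtained
stable periodic orbits from it. Benedek and Krisztin \cite{BK} then proved
the three theorems stated below. We know of no proof other than theirs,
and our purpose is to give a simpler one.

Let $\|u\|_J=\sup_J|u|$. The hypotheses are the following.
\begin{itemize}
\item[$(C_g)$] We have $d>c>0$ and $g:[0,\infty)\to[0,1]$.
\begin{itemize}
\item[(a)] $g$ is $C^1$ on $[0,1]$ and zero on $(1,\infty)$, with
$g(0)=g'(0)=0$, $g(1)=1$, and $g'(\xi)>g(\xi)/\xi$ on $(0,1]$.
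\item[(b)] Some positive periodic solution $p$ of \eqref{Eg} satisfies
$p(0)=1$ and $p>1$ on $[-1,0)$.
\item[(c)] For some $j\in\N$, the root
$\Theta\in(2j\pi-\frac\pi2,2j\pi)$ of $\Theta=-c\tan\Theta$ satisfies
$c=dg'(\xi_1)\cos\Theta$.
\end{itemize}
\item[$(C_{f_n})$] We have $a_n,b_n>0$ and $f_n:[0,\infty)\to[0,1)$.
\begin{itemize}
\item[(a)] $a_n\to c$ and $b_n\to d$.
\item[(b)] $f_n$ is $C^1$, $f_n(0)=0$, and $f_n'>0$ on $(0,1/2]$. For all
$\varepsilon\in(0,1)$ and $N\in\N$, we have $f_n\to g$ and $f_n'\to g'$
uniformly on $[0,1-\varepsilon]\cup[1+\varepsilon,\infty)$, and
$\|f_n'\|_{[1+\varepsilon,\infty)}\|f_n'\|_{[0,\infty)}^N\to0$.
\item[(c)] $f_n$ is $C^2$ on $(0,\infty)$.
\end{itemize}
\end{itemize}
Here $\xi_1\in(0,1)$ is the unique positive root of $dg(\xi)=c\xi$. These
are the hypotheses of \cite{BK}, except that we have removed from
$(C_g)(b)$ the transversality requirement
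$(p(t),p(t-1))\ne(1,g^{-1}(c/d))$.

Let $C=C([-1,0],\R)$ with the maximum norm, let $y_t(s)=y(t+s)$, and let
$\hat\xi\in C$ be the constant $\xi$. We write $\phi\ll\psi$ if
$\phi<\psi$ everywhere on $[-1,0]$. The compact set $C^L_{u,v}$ consists
of the $L$-Lipschitz elements of $C$ with values in $[u,v]$. The two
equations define semiflows $\Phi^n$ and $\Gamma$ on the nonnegative
elements of $C$, and $\Phi^n$ is continuous. An orbit $\{y_t:t\in\R\}$
\emph{connects} $S_-$ to $S_+$ if $\operatorname{dist}(y_t,S_\pm)\to0$ as
$t\to\pm\infty$. A periodic orbit is called \emph{stable} if it is
hyperbolic and orbitally stable, and attracts exponentially with
asymptotic phase.

For large $n$, equation \eqref{Efn} has a smallest positive equilibrium
$\xi_{1,n}$, and $\xi_{1,n}\to\xi_1$. The leading unstable set $W^u$ of
$\hat\xi_1$ or $\hat\xi_{1,n}$, defined in Section~\ref{sec3}, consists of
the equilibrium, a lower orbit $W^{u,-}$ and an upper orbit $W^{u,+}$. Fix
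$\kappa^+\in(0,1-\xi_1)$. Let $x^+$ and $y^{+,n}$ be the solutions tracing
the upper orbits, translated so that they first reach $\xi_1+\kappa^+$ and
$\xi_{1,n}+\kappa^+$, respectively, at time $0$. Let $t_1<t_2$ be the first
two times at which $x^+=1$. All these objects are shown to exist below.

\begin{theorem}\label{thm:Eg}
Assume $(C_g)(a)$.
\begin{itemize}
\item[(A)] $W^{u,-}(\hat\xi_1)$ connects $\hat\xi_1$ to $\hat0$.
\item[(B)] There is exactly one $d^*=d^*(c)>c$ for which the following hold.
\begin{itemize}
\item[(i)] For $c<d<d^*$, the orbit $W^{u,+}(\hat\xi_1)$ connects
$\hat\xi_1$ to $\hat0$.
\item[(ii)] For $d>d^*$ there are $m_0\in(0,1)$ and $\sigma>0$ such that
$W^{u,+}(\hat\xi_1)\subset C^{2d}_{m_0,d/c}$, and $x^+$ takes the value
$1$ in every interval $[T,T+\sigma]$, $T\ge0$. The $\omega$-limit set
$\mathcal A\subset C^{2d}_{m_0,d/c}$ of $x^+$ is nonempty and compact,
attracts $x^+_t$, and contains neither $\hat0$ nor $\hat\xi_1$.
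\item[(iii)] If $d>d^*$ and $(C_g)(b)$ holds, then $x_t^+$ lies on the
orbit $\mathcal O$ of $p$ for $t\ge t_2+1$, and $\mathcal A=\mathcal O$.
\end{itemize}
\end{itemize}
\end{theorem}

The central result transfers this picture to the smooth equations. The
constants $d^*,m_0,\sigma$ are the same in all three theorems.

\begin{theorem}\label{thm:Efn}
Assume $(C_g)(a)$ and $(C_{f_n})(a)(b)$, and let $\delta>0$. The following
hold for all large $n$.
\begin{itemize}
\item[(A)] $W^{u,-}(\hat\xi_{1,n})$ connects $\hat\xi_{1,n}$ to $\hat0$.
\item[(B)] The upper orbit behaves as follows.
\begin{itemize}
\item[(i)] If $c<d<d^*$, then $W^{u,+}(\hat\xi_{1,n})$ connects
$\hat\xi_{1,n}$ to $\hat0$.
\item[(ii)] If $d>d^*$, then
$W^{u,+}(\hat\xi_{1,n})\subset C^{2d}_{m_0,2d/c}$, and $y^{+,n}$ takes a
value in $[1-\delta,1+\delta]$ in every interval $[T,T+\sigma]$, $T\ge0$.
The $\omega$-limit set $\mathcal A_n\subset C^{2d}_{m_0,2d/c}$ of
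$y^{+,n}$ is nonempty, compact and invariant, attracts $y_t^{+,n}$, and
contains neither $\hat0$ nor $\hat\xi_{1,n}$.
\item[(iii)] If $d>d^*$ and $(C_g)(b)$ holds, then $\mathcal A_n$ is a
stable periodic orbit $\mathcal O^n$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:Hopf}
Assume $(C_g)(a)(c)$ and $(C_{f_n})(b)(c)$. One can choose $a_n\to c$ and
$b_n\to d$ so that, for large $n$, equation \eqref{Efn} has a nonconstant
periodic orbit $\mathcal Q^n$ within distance $1/n$ of $\hat\xi_{1,n}$.
Its leading unstable set is
$W^u(\mathcal Q^n)=W^{u,-}(\mathcal Q^n)\cup\mathcal Q^n\cup
W^{u,+}(\mathcal Q^n)$. Given $\delta>0$, the following hold for all large
$n$.
\begin{itemize}
\item[(i)] $W^{u,-}(\mathcal Q^n)$ is a union of orbits connecting
$\mathcal Q^n$ to $\hat0$.
\item[(ii)] If $c<d<d^*$, the same is true of $W^{u,+}(\mathcal Q^n)$.
\item[(iii)] If $d>d^*$, then
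$W^{u,+}(\mathcal Q^n)\subset C^{2d}_{m_0,2d/c}$. The solution starting at
any $\phi\in W^{u,+}(\mathcal Q^n)$ takes a value in
$[1-\delta,1+\delta]$ in $[T,T+\sigma]$ for all large $T$. Its
$\omega$-limit set is a nonempty compact invariant subset of
$C^{2d}_{m_0,2d/c}$, attracts $\Phi^n(t,\phi)$, and is disjoint from
$\{\hat0,\hat\xi_{1,n}\}\cup\mathcal Q^n$.
\item[(iv)] If $d>d^*$ and $(C_g)(b)$ holds, then $W^{u,+}(\mathcal Q^n)$
is a union of orbits connecting $\mathcal Q^n$ to $\mathcal O^n$, and
$\overline{W^u(\mathcal Q^n)}=\{\hat0\}\cup W^u(\mathcal Q^n)\cup
\mathcal O^n$.
\end{itemize}
\end{theorem}

As in the proofs in \cite{BK}, $\delta$ is chosen before $n$. Our $\sigma$
is in addition independent of $\delta$. The target in
\cite[Theorem~1.3(i)]{BK} is printed as $\hat\xi_{1,n}$; part (iv) of that
theorem and its proof show that $\hat0$ is meant.

We keep the outline of \cite{BK}. The upper branch stays above $1$ for a
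whole delay interval, and afterwards it follows the solution $z$ of
\eqref{Eg} that starts as $e^{-ct}$. The simplifications are these.
\begin{enumerate}
\item Since $g(\xi)/\xi$ increases, scaling a solution down produces a
supersolution. Hence a solution that starts strictly below a persistent
one in the monotone region dies out (Proposition~\ref{prop:scale}). This
one fact gives the threshold, the decay of the lower branches and the
escape of the upper ones. It replaces the generic convergence theorem for
monotone semiflows used in \cite[Proposition~3.1]{BK}.
\item We never identify the limit of the upper branches as $n\to\infty$.
It is enough that every limit is monotone in the past, which is immediate
for $y^{+,n}$. So Theorem~\ref{thm:Efn} needs no counterpart of the
uniqueness and convergence results
\cite[Propositions~3.2, 3.4, 3.5, 4.4]{BK}.
\item Persistence follows by comparing a limit of solutions with $z$
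itself. This replaces the auxiliary parameter and the nine conditions
behind \cite[Proposition~5.7]{BK}.
\item The level sets of $z$ have measure zero, so dominated convergence
handles the jump of $g$. This replaces the error estimates of
\cite[Proposition~4.5]{BK} and \cite{BKS}, and makes transversality
unnecessary. Unlike \cite{BKS}, it gives no explicit bound for $n$.
\end{enumerate}
Scaling is a classical device for concave and convex positive operators
\cite{Kr}. The return map in Proposition~\ref{prop:orbit} and the estimate
that makes it contract follow \cite{BKV,BKS}; see also \cite{W}. Level sets
are propagated step by step in \cite{BKV,BKS} too. No result of
\cite{BK,BKV,BKS} is assumed. Beyond the basic theory of delay equations
we quote three standard tools, each stated where it is used: the Floquet
criterion for stability, the local theory that defines $W^u$, and the Hopf
bifurcation theorem.

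Section~\ref{sec2} treats solutions that start above $1$.
Section~\ref{sec3} deals with the monotone region, and Section~\ref{sec4}
follows the upper branches across the level $1$. The theorems are proved
in Sections~\ref{sec5} and~\ref{sec6}. Section~\ref{sec7} returns to the
model case.

\section{Preliminaries}\label{sec2}

Conditions $(C_g)(a)$ and $(C_{f_n})(a)(b)$ are in force in
Sections~\ref{sec2}--\ref{sec5}. Both equations have the form
\begin{equation}\label{EF}\tag{$E_F$}
y'(t)=-ay(t)+F(y(t-1)),\qquad 0\le F\le b.
\end{equation}
A solution on an interval $I$ is a nonnegative continuous function on
$I+[-1,0]$ which is locally Lipschitz on $I$ and satisfies the equation
almost everywhere on $I$. It is \emph{entire} if $I=\R$. For every
solution,
\begin{equation}\label{basic}
\begin{gathered}
e^{at}y(t)\text{ is nondecreasing},\\
y(t_0)\le b/a\ \text{ implies }\ y\le b/a\text{ and }|y'|\le b
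\text{ after }t_0 .
\end{gathered}
\end{equation}
We always take $n$ so large that $a_n\le2c$, $b_n\le2d$ and
$1<b_n/a_n\le2d/c$.

Let $\ell>1$. For \eqref{Eg}, and for \eqref{Efn} with $n$ large,
\begin{equation}\label{drop}
y(t)\ge1\text{ and }y(t-1)\ge\ell\quad\text{imply}\quad y'(t)\le-c/2 .
\end{equation}
Thus a solution cannot stay in $[\ell,2d/c]$ throughout a closed interval
of length $\sigma_1=1+4d/c^2$.

Let $z=z^d$ be the entire solution of \eqref{Eg} with $z(t)=e^{-ct}$ for
$t\le1$. It is positive. Since $g=0$ on $(1,\infty)$, every solution $x$
of \eqref{Eg} on $[0,\infty)$ satisfies
\begin{equation}\label{reset}
x(0)=1\text{ and }x>1\text{ on }[-1,0)\quad\text{imply}\quad
x=z\text{ on }[0,\infty).
\end{equation}
To state an approximate version for \eqref{Efn}, let $y^{n,\phi}$ be its
solution with initial segment $\phi$, and put
\[
K_\ell=\{\phi\in C:\phi\ge\ell,\ \phi(0)=\ell\},\qquad
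Z^\ell(t)=z(t-c^{-1}\ln\ell).
\]

\begin{proposition}\label{prop:follow}
For all $\ell>1$ and $T>0$ we have
$\sup_{\phi\in K_\ell}\|y^{n,\phi}-Z^\ell\|_{[0,T]}\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
We first show that all level sets of $z$ have measure zero. This is clear
on $(-\infty,1]$. Suppose it holds on $(-\infty,k]$, and let $u>0$. At
almost every point of $\{z=u\}$ we have $z'(t)=0$, that is,
$dg(z(t-1))=cu$. As $g$ takes each positive value at most once, this puts
$t-1$ in one fixed level set. So the claim holds on $(-\infty,k+1]$.

Now take any $\phi_n\in K_\ell$ and let $y^n=y^{n,\phi_n}$. Since
$f_n\circ\phi_n\to0$ uniformly, $y^n(t)\to\ell e^{-ct}=Z^\ell(t)$
uniformly on $[0,1]$. If $y^n\to Z^\ell$ uniformly on $[k-1,k]$, then
$f_n(y^n(s))\to g(Z^\ell(s))$ at all $s\in[k-1,k]$ with $Z^\ell(s)\ne1$,
hence almost everywhere. Dominated convergence in
\[
y^n(t)=e^{-a_n(t-k)}y^n(k)+b_n\int_k^te^{-a_n(t-s)}f_n(y^n(s-1))\,ds
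\]
gives uniform convergence on $[k,k+1]$.
\end{proof}

The Floquet criterion says that a periodic orbit of a $C^1$ delay equation
is stable if the multiplier $1$ is algebraically simple and all other
multipliers have modulus less than~$1$; see \cite[Chapter~XIV]{DGVW}.

\begin{proposition}\label{prop:orbit}
Assume $(C_g)(b)$, and let $\ell>1$ be close enough to $1$. For large $n$,
equation \eqref{Efn} has a stable periodic orbit that attracts every point
of $K_\ell$.
\end{proposition}

\begin{proof}
By \eqref{reset}, $z=p$ on $[0,\infty)$. By periodicity and continuity,
$z>1$ on some interval $[\alpha-1,\alpha]$ with $\alpha>1$. For
$\ell\in(1,d/c)$ close to $1$ we then have $Z^\ell>\ell$ on this interval.
Fix such an $\ell$ and an integer $N\ge\alpha+\sigma_1$.

For large $n$ and all $\phi\in K_\ell$, the solution $y=y^{n,\phi}$
exceeds $\ell$ on $[\alpha-1,\alpha]$ by Proposition~\ref{prop:follow}.
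Also $y\le2d/c$ and $|y'|\le2d$ for $t>0$ by \eqref{basic}. By
\eqref{drop} there is a first time $T=T(\phi)\in(\alpha,N]$ with
$y(T)=\ell$, and $y'(T)\le-c/2$. So $R(\phi)=y_T$ maps $K_\ell$ into
itself.

The semiflow is $C^1$ for $t>1$. By the implicit function theorem, $T$ and
$R$ extend to $C^1$ maps near each point of $K_\ell$, and
\[
DR(\phi)\psi=v_T-\frac{v(T)}{y'(T)}\,(y')_T,
\]
where $v'(t)=-a_nv(t)+b_nf_n'(y(t-1))v(t-1)$ and $v_0=\psi$. Let
$\psi(0)=0$. Then $\|v_1\|\le2d\|f_n'\|_{[\ell,\infty)}\|\psi\|$ and
$\|v_{k+1}\|\le(1+2d\|f_n'\|_{[0,\infty)})\|v_k\|$. Hence, by
$(C_{f_n})(b)$,
\[
\|DR(\phi)\psi\|\le\Bigl(1+\frac{4d}c\Bigr)2d\,\|f_n'\|_{[\ell,\infty)}
\bigl(1+2d\|f_n'\|_{[0,\infty)}\bigr)^N\|\psi\|\le\tfrac12\|\psi\|
\]
for large $n$. As $K_\ell$ is closed and convex, $R$ is a contraction, and
its iterates converge to a fixed point $\phi^*$. This point lies on a
nonconstant periodic orbit.

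The operator $D_2\Phi^n(T(\phi^*),\phi^*)$ is a power of the monodromy
operator. On the quotient $C/\R(\phi^*)'\cong\{\psi:\psi(0)=0\}$ it
induces $DR(\phi^*)$, whose norm is at most $1/2$. The Floquet criterion
shows that the orbit is stable. It attracts each $\phi\in K_\ell$ because
$R^k(\phi)\to\phi^*$.
\end{proof}

\section{Results in the monotone region}\label{sec3}

In this section we consider \eqref{EF} under the following assumption.
\begin{itemize}
\item[(H)] There are $0<m<\xi<\kappa$ such that $F$ is $C^1$ on
$[0,\kappa]$, $F'>0$ on $(0,\kappa]$, $F(\xi)=a\xi$, $F'(\xi)>a$, and
\[
F(\theta u)<\theta F(u)\qquad\text{for }0<\theta<1,\ m\le u\le\kappa .
\]
\end{itemize}
A supersolution is defined like a solution, with $\ge$ in \eqref{EF}. The
method of steps gives three facts.

\emph{Comparison.} Let $y$ be a solution and $v$ a supersolution on
$[0,T]$, with $y_0\le v_0$ and $v\le\kappa$ on $[-1,T-1]$. Then $y\le v$
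on $[0,T]$, since on successive unit intervals
\begin{equation}\label{comp}
\bigl(e^{at}(v-y)\bigr)'\ge e^{at}\bigl[F(v(t-1))-F(y(t-1))\bigr]\ge0 .
\end{equation}

\emph{Monotonicity persists.} Let $y$ be a solution on $(-\infty,T+1)$
with $y\le\kappa$ on $(-\infty,T)$. Then
$(e^{at}y')'=e^{at}F'(y(t-1))y'(t-1)$. Therefore
\begin{equation}\label{mono}
\text{if $y'\ge0$ near $-\infty$, then $e^{at}y'(t)$ is nondecreasing on
$(-\infty,T+1)$.}
\end{equation}

\emph{Backward uniqueness.} Two entire solutions coincide if they have the
same segment at time $0$ and one of them is below $\kappa$ on
$(-\infty,0]$. Indeed, $F(y(t-1))=y'(t)+ay(t)$ and $F$ is injective on
$[0,\kappa]$, so agreement on $[t_0,\infty)$ with $t_0\le-1$ extends to
the left of $t_0$.

The next proposition is the main tool of the paper.

\begin{proposition}\label{prop:scale}
Let $v$ be a supersolution on $[0,\infty)$ with all values in
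$[m,\kappa]$. Every solution $y$ with $y_0\ll v_0$ tends to $0$.
\end{proposition}

\begin{proof}
Choose $\theta\in(0,1)$ with $y_0\le\theta v_0$. By (H), $\theta v$ is a
supersolution, so $y\le\theta v$ and
$L=\limsup_{t\to\infty}y(t)/v(t)<1$. Suppose $L>0$. The continuous
function $\theta\mapsto\max_{u\in[m,\kappa]}F(\theta u)/F(u)$ is less than
$L$ at $\theta=L$. So there are $0<L_1<L<L_2<1$ with
$F(L_2u)\le L_1F(u)$ on $[m,\kappa]$. For large $t$ we have
$y(t-1)\le L_2v(t-1)$, and hence
\[
(y-L_1v)'\le-a(y-L_1v).
\]
Thus $y\le L_1v+O(e^{-at})$. Since $v\ge m$, this gives $L\le L_1$, a
contradiction.
\end{proof}

In particular, $\hat0$ attracts every nonnegative $\phi\ll\hat\xi$. It is
Lyapunov stable because the constants $\theta\xi$, $0<\theta<1$, are
supersolutions.

We now recall the definition of the leading unstable sets. Let $q$ be a
solution with values in $(m,\kappa)$ which is either the constant $\xi$,
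in which case we put $\omega=1$, or periodic with minimal period
$\omega>0$. Let $P$ be the time-$\omega$ map. The operator $DP(q_0)$ has
an algebraically simple eigenvalue $\mu>1$ with an eigenvector $\chi\gg0$,
and the rest of its spectrum has modulus less than some $\beta\in(1,\mu)$;
see \cite{KWW,MPS}. For $q\equiv\xi$ we have $\mu=e^\lambda$ and
$\chi(s)=e^{\lambda s}$, where $\lambda>0$ solves
\begin{equation}\label{char}
\lambda+a=F'(\xi)e^{-\lambda}.
\end{equation}
The leading unstable manifold theorem \cite[Appendix~I]{KWW} provides an
arbitrarily short $C^1$ arc $\Wloc=\{\gamma(s):|s|<s_0\}$. It is a graph
over $\R\chi$ with $\gamma(s)=q_0+s\chi+o(s)$, and it has the following
properties.
\begin{itemize}
\item[(U1)] Each $\phi_0\in\Wloc$ has a backward $P$-trajectory
$(\phi_k)_{k\le0}$ in $\Wloc$ such that
$\beta^{-k}\|\phi_k-q_0\|\to0$ as $k\to-\infty$.
\item[(U2)] There is $\rho>0$ such that $\Wloc$ contains every point with
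a backward trajectory for which $\beta^{-k}\|\phi_k-q_0\|$ stays below
$\rho$ and tends to $0$.
\item[(U3)] $P(\gamma(s))\in\Wloc$ for small $|s|$.
\end{itemize}
As in \cite{BK}, $W^u$ is the union of the forward orbits of the points of
$\Wloc$, and $W^{u,\pm}$ is the corresponding union for the half arc
$\pm s>0$. By (U1), $W^u$ does not depend on the length of the arc.

Take the arc so short that $\gamma(s)$ and
$P(\gamma(s))=q_0+\mu s\chi+o(s)$ are both $\gg q_0$ for $s>0$ and both
$\ll q_0$ for $s<0$. A trajectory in (U1) then stays in one half of the
arc. So $W^{u,\pm}$ is a union of orbits of entire solutions $y$ such that
\[
y(t)-q(t)\to0\text{ as }t\to-\infty,\qquad
\pm(y_{k\omega}-q_0)\gg0\text{ for all integers }k\le0,
\]
and $(y_{k\omega})_{k\le0}$ is as in (U1). We say that these solutions
\emph{generate} $W^{u,\pm}$.

\begin{proposition}\label{prop:branch}
\begin{itemize}
\item[(i)] If $y$ generates $W^{u,-}$, then $y\le q$ and $y(t)\to0$ as
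$t\to\infty$.
\item[(ii)] If $y$ generates $W^{u,+}$, then $y$ reaches $\kappa$, and
$y\ge q$ until it first does so.
\item[(iii)] If $q\equiv\xi$, then each of $W^{u,\pm}$ is a single orbit,
and along the upper one $y'>0$ until $y$ first reaches $\kappa$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Use comparison from the times $k\omega$, and
Proposition~\ref{prop:scale} with $v=q$.

(ii) Comparison from the times $k\omega$ gives $y\ge q$ as long as $y$ has
stayed below $\kappa$. If it stayed there forever,
Proposition~\ref{prop:scale} with $v=y$ would give $q(t)\to0$.

(iii) Let $y$ generate $W^{u,\pm}$. Then $\pm(y-\xi)>0$ on $(-\infty,0]$,
and $y(t)-\xi=o(\beta^t)$ as $t\to-\infty$. By (U2), $y_t=\gamma(s(t))$
for all $t$ near $-\infty$, where $s$ is continuous, $\pm s(t)>0$ and
$s(t)\to0$. So any two solutions generating the same branch share a
segment in their distant past. By backward uniqueness they are translates
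of each other. Finally, \eqref{EF} and \eqref{char} give
$y'(t)=\lambda s(t)+o(s(t))$, and \eqref{mono} completes the proof.
\end{proof}

By (i), (ii) and backward uniqueness, $W^{u,-}$, $W^{u,+}$ and the orbit
of $q$ are pairwise disjoint.

\section{The upper branches for \eqref{Eg} and \eqref{Efn}}\label{sec4}

\begin{proposition}\label{prop:H}
Let $0<m<\xi_1$. Equation \eqref{Eg} satisfies {\rm(H)} with $\xi=\xi_1$
and $\kappa=1$. If $\xi_1<\kappa<1$ and $n$ is large, then \eqref{Efn} has
exactly one equilibrium $\xi_{1,n}$ in $(0,\kappa]$ and satisfies {\rm(H)}
with $\xi=\xi_{1,n}$. Moreover, $\xi_{1,n}\to\xi_1$.
\end{proposition}

\begin{proof}
The function $h(u)=dg(u)/u$ has $h'>0$ on $(0,1]$ and $h(\xi_1)=c$. This
gives the first claim. The functions
$h_n(u)=b_nf_n(u)/u=b_n\int_0^1f_n'(su)\,ds$ converge to $h$ uniformly on
$(0,\kappa]$, and in $C^1$ on $[m/2,\kappa]$. So for large $n$,
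\[
h_n'>0\text{ on }[m/2,\kappa],\qquad
\sup_{(0,m/2]}h_n<h_n(m)<a_n<h_n(\kappa).
\]
Hence $h_n(\theta u)<h_n(u)$ for $0<\theta<1$ and $m\le u\le\kappa$. Also
$h_n=a_n$ has a unique root $\xi_{1,n}$ in $(0,\kappa]$. It tends to
$\xi_1$, and $h_n'(\xi_{1,n})>0$ means $b_nf_n'(\xi_{1,n})>a_n$. Finally,
$f_n'>0$ on $(0,1/2]$ by assumption, and on the rest of $(0,\kappa]$ by
uniform convergence.
\end{proof}

Put $\zeta=\xi_1+\kappa^+$. For \eqref{Efn} we use $m=\xi_1/2$ and a fixed
$\kappa\in(\zeta,1)$. Proposition~\ref{prop:branch} then provides the
solutions $x^+$ and $y^{+,n}$, and they increase on $(-\infty,0]$. Set
\[
\eta=\min_{\zeta\le u\le1}(dg(u)-cu)>0,\qquad \sigma_0=2+(1+c)/\eta .
\]

\begin{proposition}\label{prop:over}
Let $x:\R\to[0,\infty)$ be continuous, and nondecreasing on $(-\infty,0]$,
with $x(0)=\zeta$. Let $t_1\in(0,\infty]$ be the first time at which
$x=1$, and suppose that $x$ solves \eqref{Eg} on $(-\infty,t_1+1)$. Then
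$t_1\le\sigma_0-1$, and $x>1$ on $(t_1,t_1+1]$.
\end{proposition}

\begin{proof}
By \eqref{mono}, $e^{ct}x'(t)$ is nonnegative and nondecreasing on
$(-\infty,t_1+1)$. It is positive at $0$, since otherwise $\zeta$ would be
an equilibrium. So $x'>0$ on $[0,t_1+1)$. For $1<t<t_1$, the function
$x(t)+c\int_{t-1}^tx$ has values in $[0,1+c]$ and derivative
$dg(x(t-1))-cx(t-1)\ge\eta$. Thus $t_1\le1+(1+c)/\eta$.
\end{proof}

We consider sets $Y_n$ of entire solutions of \eqref{Efn}, given for large
$n$, with two properties.
\begin{itemize}
\item[(Y1)] Each $y\in Y_n$ satisfies
$\xi_1/2\le y(t)\le y(0)=\xi_{1,n}+\kappa^+$ for $t\le0$.
\item[(Y2)] If $n_k\to\infty$, $y^k\in Y_{n_k}$ and $y^k\to x$ locally
uniformly, then $x$ is nondecreasing on $(-\infty,0]$.
\end{itemize}
Both clearly hold for $Y_n=\{y^{+,n}\}$. By (Y1) and \eqref{basic}, all
$y\in Y_n$ satisfy $y\le2d/c$ and $|y'|\le2d$ on $\R$.

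\begin{corollary}\label{cor:over}
Assume {\rm(Y1)} and {\rm(Y2)}, and let $\ell>1$ be close enough to $1$.
For large $n$, each $y\in Y_n$ exceeds $1$ somewhere in $[0,\sigma_0]$ and
has a segment in $K_\ell$.
\end{corollary}

\begin{proof}
We claim that there is $\ell_1>1$ such that, for large $n$, each
$y\in Y_n$ is at least $\ell_1$ on some interval $[t,t+1]$ with
$0\le t\le\sigma_0$. Otherwise there are $n_k\to\infty$ and
$y^k\in Y_{n_k}$ for which this fails with $\ell_1=1+1/k$. By the
Arzel\`a--Ascoli theorem we may assume that $y^k\to x$ locally uniformly
on $\R$. Since $f_{n_k}(y^k(s))\to g(x(s))$ wherever $x(s)<1$, dominated
convergence and (Y2) show that Proposition~\ref{prop:over} applies to $x$.
By continuity, $x>1$ on $[t,t+1]$ for some $t$ slightly larger than $t_1$.
This contradicts the choice of $y^k$ for large $k$.

Now let $1<\ell\le\ell_1$. By \eqref{drop} there is a first time
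$s\ge t+1$ with $y(s)=\ell$, and then $y_s\in K_\ell$.
\end{proof}

\section{Proof of Theorems~\ref{thm:Eg} and~\ref{thm:Efn}}\label{sec5}

For fixed $c$ and $g$, define
\[
d^*=\sup\{d>c:\ z^d\le1\text{ on }[0,\infty)\}.
\]

\begin{proposition}\label{prop:threshold}
We have $c<d^*<\infty$. If $c<d<d^*$, then $z^d(t)\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
For $1\le t\le2$,
\begin{equation}\label{z12}
z^d(t)=e^{-ct}+d\int_1^te^{-c(t-s)}g(e^{-c(s-1)})\,ds
\le\frac dc-e^{-c}(1-e^{-c}).
\end{equation}
The equality shows that $z^d(2)>1$ for large $d$, so $d^*<\infty$. As
$d\downarrow c$ we have $\xi_1\to1$, so the inequality gives
$z^d_2\ll\hat\xi_1$ for $d$ near $c$. By comparison, $z^d\le\xi_1$ on
$[1,\infty)$ for such $d$. Thus $d^*>c$.

Let $c<d<d^*$, and choose $d_1>d$ such that $v=z^{d_1}\le1$ on
$[0,\infty)$. On $[1,\infty)$, $v$ is a supersolution of the equation with
parameter $d$, and the first inequality in \eqref{comp} is strict. So
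$z^d<v$ on $(1,\infty)$. If $z^d_t\ll\hat\xi_1$ for some $t$, then
$z^d\to0$ by Proposition~\ref{prop:scale}. Otherwise every closed unit
interval contains a point where $z^d\ge\xi_1$, and \eqref{basic} gives
$v\ge z^d\ge e^{-c}\xi_1$. Then Proposition~\ref{prop:scale} applies from
time $3$ on, with $m=e^{-c}\xi_1$, and again $z^d\to0$.
\end{proof}

If $d>d^*$, then by definition there is $\tau>1$ with $z(\tau)>1$. In this
case we set
\[
\sigma=\max\{\sigma_0,\sigma_1,\tau\},\qquad
m_0=\tfrac12\xi_1e^{-2c\sigma}.
\]

\begin{proposition}\label{prop:return}
Let $d>d^*$.
\begin{itemize}
\item[(i)] No solution of \eqref{Eg} satisfies $x\le x(0)=1$ on
$[0,\tau]$.
\item[(ii)] For each small $\delta>0$ and all large $n$, no solution of
\eqref{Efn} satisfies $y\le y(0)=1-\delta$ on $[0,\tau]$.
\end{itemize}
\end{proposition}

\begin{proof}
No function $x:[0,\tau]\to[0,1]$ with $x(t)\ge e^{-ct}$ on $[0,1]$ can
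solve \eqref{Eg} on $[1,\tau]$, because comparison would give
$x(\tau)\ge z(\tau)>1$. Together with \eqref{basic}, this proves (i).

If (ii) fails, there are $\delta_k\downarrow0$, each of which admits such
a solution for infinitely many $n$. Choose one, $y^k$, with $n=n_k\ge k$
so large that $\|f_{n_k}-g\|_{[0,1-\delta_k]}<1/k$. By \eqref{basic}, a
subsequence converges uniformly on $[0,\tau]$ to some $x$ with
$e^{-ct}\le x(t)\le1$. As $g$ is continuous on $[0,1]$, we have
$f_{n_k}(y^k)\to g(x)$ uniformly along it. So $x$ solves \eqref{Eg} on
$[1,\tau]$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:main}
Assume {\rm(Y1)} and {\rm(Y2)}, and let $\delta>0$. For large $n$, the
following hold for all $y\in Y_n$.
\begin{itemize}
\item[(i)] If $c<d<d^*$, then $y(t)\to0$ as $t\to\infty$.
\item[(ii)] If $d>d^*$, then $y$ takes a value in $[1-\delta,1+\delta]$ in
every interval $[T,T+\sigma]$, $T\ge0$, and all its segments lie in
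$C^{2d}_{m_0,2d/c}$. Its $\omega$-limit set is nonempty, compact and
invariant, and attracts $y_t$. Every solution starting in this limit set
takes a value above $\zeta$.
\item[(iii)] If $(C_g)(b)$ holds, then $y_t$ tends to a stable periodic
orbit which is the same for all $y\in Y_n$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\ell>1$ close to $1$. By Corollary~\ref{cor:over}, $y$ passes through
$K_\ell$. So (iii) follows from Proposition~\ref{prop:orbit}.

(i) By Proposition~\ref{prop:threshold}, $Z^\ell<\xi_1/2$ on some interval
$[T-1,T]$, $T\ge1$. By Proposition~\ref{prop:follow},
$y^{n,\phi}_T\ll\hat\xi_{1,n}$ for large $n$ and all $\phi\in K_\ell$. Now
apply Proposition~\ref{prop:scale}.

(ii) We may decrease $\delta$, so assume that $1-\delta>\zeta$ and that
Proposition~\ref{prop:return}(ii) applies. Suppose $y$ avoids
$[1-\delta,1+\delta]$ on $[T,T+\sigma]$, where $T\ge0$. By \eqref{drop} it
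cannot stay above $1+\delta$ there, so it stays below $1-\delta$. But $y$
exceeds $1$ at some time in $[0,\sigma_0]$, which must then precede $T$.
At the last time before $T$ with $y=1-\delta$ we obtain a contradiction to
Proposition~\ref{prop:return}(ii).

Together with (Y1), this shows that every interval $[t-\sigma,t]$,
$t\in\R$, contains a point where $y\ge\xi_1/2$. Hence $y(t)\ge m_0$ by
\eqref{basic}. The orbit therefore lies in the compact set
$C^{2d}_{m_0,2d/c}$, which gives the standard properties of its limit set.
By continuity of $\Phi^n$, every solution starting in the limit set takes
a value in $[1-\delta,1+\delta]$ during $[0,\sigma]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Eg}]
Part (A) is contained in Proposition~\ref{prop:branch}. By
Proposition~\ref{prop:over}, $x^+>1$ on $(t_1,t_1+1]$. By \eqref{drop},
$x^+$ returns to $1$ at a first time $t_2>t_1+1$, and \eqref{reset} gives
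\[
x^+(t_2+t)=z(t)\qquad(t\ge0).
\]
Now (B)(i) follows from Proposition~\ref{prop:threshold}. Part (B)(iii)
follows because $z=p$ on $[0,\infty)$.

For (B)(ii), \eqref{basic} gives $x^+\le d/c$ and $|(x^+)'|\le d$. The
argument for Proposition~\ref{prop:main}(ii), with $\delta=0$ and
Proposition~\ref{prop:return}(i), shows that $x^+$ takes the value $1$ in
each $[T,T+\sigma]$, $T\ge0$, and that $x^+\ge m_0$. So the orbit lies in
the compact set $C^{2d}_{m_0,d/c}$. Hence $\mathcal A$ is nonempty and
compact, attracts $x^+_t$, and omits $\hat0$. Since $g$ is smooth near
$\xi_1$, a solution starting close enough to $\hat\xi_1$ stays below $1$
during $[0,\sigma]$. Thus $\hat\xi_1\notin\mathcal A$.

The conclusions of (B)(i) and (B)(ii) exclude each other, so $d^*$ is
unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Efn}]
Part (A) is contained in Proposition~\ref{prop:branch}. Part (B) is
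Proposition~\ref{prop:main} for $Y_n=\{y^{+,n}\}$. In (B)(ii), the two
equilibria are excluded from $\mathcal A_n$ because $\xi_{1,n}<\zeta$ for
large $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Hopf}}\label{sec6}

\emph{Step 1: The periodic orbits.}
This step is as in \cite{BK}. We use the Hopf theorem
\cite[Section~11.1]{HVL} in the following form. Let a delay equation be
$C^2$ in the state and in a parameter near an equilibrium. Suppose that a
pair of simple nonreal characteristic roots crosses the imaginary axis
with nonzero speed, while no other root lies on the axis. Then there are
nonconstant periodic solutions arbitrarily close to the equilibrium, for
parameters arbitrarily close to the critical one.

Consider $y'(t)=\nu[-cy(t)+df_n(y(t-1))]$ with $\nu>0$. The equilibrium
$\xi_{1,n}$ does not depend on $\nu$, and
$B_n=df_n'(\xi_{1,n})\to dg'(\xi_1)>c$. The characteristic equation is
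$\lambda+\nu c=\nu B_ne^{-\lambda}$. For large $n$ define
$\Theta_n\in(2j\pi-\frac\pi2,2j\pi)$ and $\nu_n>0$ by
\[
\cos\Theta_n=c/B_n,\qquad \nu_n=-\Theta_n/(c\tan\Theta_n).
\]
Then $\nu_n\to1$ by $(C_g)(c)$. For $\nu=\nu_n$ the numbers
$\pm i\Theta_n$ are roots, and taking moduli shows that there is no other
root on the imaginary axis. They are simple because
$1+\nu c+\lambda\ne0$, and
\[
\operatorname{Re}\frac{d\lambda}{d\nu}
=\operatorname{Re}\frac{\lambda}{\nu(1+\nu c+\lambda)}
=\frac{\Theta_n^2}{\nu_n\bigl((1+\nu_nc)^2+\Theta_n^2\bigr)}>0 .
\]
So for some $\tilde\nu_n$ with $|\tilde\nu_n-\nu_n|<1/n$ there is a
nonconstant periodic solution $q^n$ with $|q^n-\xi_{1,n}|<1/n$. Let
$\mathcal Q^n$ be its orbit, and set $a_n=\tilde\nu_nc$ and
$b_n=\tilde\nu_nd$. For the finitely many remaining $n$ take $a_n=c$ and
$b_n=d$. Then $(C_{f_n})(a)$ holds. Section~\ref{sec3} with $q=q^n$ gives
the decomposition of $W^u(\mathcal Q^n)$ and statement (i).

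\medskip
\emph{Step 2: Verification of {\rm(Y1)} and {\rm(Y2)}.}
Let $Y_n$ consist of $y^{+,n}$ and all solutions generating
$W^{u,+}(\mathcal Q^n)$, each translated so that it first reaches
$\xi_{1,n}+\kappa^+$ at time $0$. By Proposition~\ref{prop:branch}(ii)
this is possible, and $y\ge\xi_{1,n}-1/n$ on $(-\infty,0]$ for all
$y\in Y_n$. So (Y1) holds. A limit $x$ as in (Y2) solves \eqref{Eg} on
$(-\infty,0]$ and satisfies $\xi_1\le x\le x(0)=\zeta$ there. By
\eqref{mono}, it suffices to show that $x'>0$ near $-\infty$. We rescale
as in \cite[Proposition~3.4]{BK} and \cite[Chapter~5]{KWW}, and treat the
resulting linear equation directly.

The function $u=x-\xi_1\ge0$ solves $u'(t)=-cu(t)+B(t)u(t-1)$, where
$B(t)$ is the value at $\xi=x(t-1)$ of the quotient
$d\,(g(\xi)-g(\xi_1))/(\xi-\xi_1)$. With the value $B_*=dg'(\xi_1)$ at
$\xi_1$, this quotient is continuous and greater than $c$ on
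$[\xi_1,\zeta]$. So $B$ is bounded and $\inf B>c$. The function
$e^{ct}u(t)$ is nondecreasing. A zero of $u$ would therefore force
$u\equiv0$, so $u>0$. The bounded function $u(t)+c\int_{t-1}^tu$ has
derivative $(B(t)-c)u(t-1)$, so $u$ is integrable. As $u$ is Lipschitz,
$u(t)\to0$ and $B(t)\to B_*$ as $t\to-\infty$.

Suppose that $u'(s_k)\le0$ for some $s_k\to-\infty$. For $t\le0$, the
functions $u(s_k+t)/u(s_k)$ are bounded by $e^{-ct}$, so their derivatives
are locally uniformly bounded. A subsequence converges to a function
$v\ge0$ on $(-\infty,0]$ with
\[
v'(t)=-cv(t)+B_*v(t-1),\qquad v(0)=1,\qquad B_*v(-1)\le c .
\]
Let $\lambda>0$ be given by \eqref{char}, and put
$r=c+\lambda=B_*e^{-\lambda}$. Then $w(t)=e^{-\lambda t}v(t)$ solves
$w'(t)=r(w(t-1)-w(t))$. Hence $w(t)+r\int_{t-1}^tw$ is constant, and since
$w\ge0$, $w$ is bounded. By variation of constants, each value of $w$ on
$[t,t+1]$ is an average of its values on $[t-1,t]$ in which $w(t)$ has
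weight at least $e^{-r}$. With $\operatorname{osc}=\max-\min$, we get
\[
\operatorname{osc}w_{t+1}\le(1-e^{-r})\operatorname{osc}w_t
\qquad(t\le-1).
\]
Iteration from $-\infty$ gives $w\equiv1$. Then $B_*v(-1)=r>c$, a
contradiction. This proves (Y2).

\medskip
\emph{Step 3: Statements {\rm(ii)--(iv)}.}
We have $q^n<\zeta$ for large $n$. So Proposition~\ref{prop:main} gives
(ii), (iii) and the connections in (iv). The limit orbit in (iv) is the
orbit $\mathcal O^n$ of Theorem~\ref{thm:Efn}, because $y^{+,n}\in Y_n$.

It remains to find the closure in (iv). We use the notation of
Section~\ref{sec3} with $q=q^n$. Fix $\varepsilon\in(0,s_0)$ and let
$J=\{\gamma(s):|s|\le\varepsilon\}$. By (U1), $W^u(\mathcal Q^n)$ is the
union of the forward orbits of the points of $J$. By (U3) there is
$\varepsilon'\in(0,\varepsilon)$ with $P(\gamma(s))\in J$ for
$|s|\le\varepsilon'$. Put
$D=\{\gamma(s):\varepsilon'\le|s|\le\varepsilon\}$. The $P$-iterates of a
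point of $J$ remain in $J$ until they meet $D$, so
\[
W^u(\mathcal Q^n)=\Phi^n([0,\omega]\times J)\cup
\Phi^n([0,\infty)\times D).
\]
The first set on the right is compact. The set
$S=\{\hat0\}\cup\mathcal O^n$ is Lyapunov stable and attracts each point
of the compact set $D$, so it attracts $D$ uniformly. Consider a limit of
points $\Phi^n(s_k,\phi_k)$ with $\phi_k\in D$. It lies in $S$ if $(s_k)$
is unbounded, and in $W^u(\mathcal Q^n)$ otherwise. Conversely, $S$ lies
in the closure, since its two components are limit sets of orbits in
$W^u(\mathcal Q^n)$. \qed

\section{An example}\label{sec7}

For $f_n(\xi)=\xi^2/(1+\xi^n)$, $n\ge3$, we have $g(\xi)=\xi^2$ on $[0,1]$
and $\xi_1=c/d$. Formula \eqref{z12} becomes
\[
z^d(t)=e^{-c}u+\frac dc\,u(1-u),\qquad u=e^{-c(t-1)},\quad 1\le t\le2 .
\]
Let $c\ge\ln2$, so that $u=1/2$ occurs. Then $z^d$ exceeds $1$ on $[1,2]$
if $d/c>4-2e^{-c}$. On the other hand, $z_2^d\ll\hat\xi_1$ if
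$e^{-c}+d/(4c)<c/d$. The definition of $d^*$ therefore gives
\[
2\bigl(\sqrt{1+e^{-2c}}-e^{-c}\bigr)\le\frac{d^*(c)}c\le4-2e^{-c}.
\]
By \eqref{drop} and \eqref{reset}, condition $(C_g)(b)$ holds exactly when
$z^d>1$ on some closed unit interval in $(0,\infty)$. Parameters with this
property are given in \cite{BKS}. Since $dg'(\xi_1)=2c$, condition
$(C_g)(c)$ means $c=(2j\pi-\pi/3)/\sqrt3$ for some $j\in\N$. The case
$j=1$ is illustrated in \cite[Section~7]{BK}.

\end{document}
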